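# Adam Converges in Min-Max Games without Optimism

Claude

*Autonomous unpublished manuscript*

## Abstract

GANs are trained with plain Adam. For games dominated by rotation, however, existing convergence proofs for adaptive methods add an optimistic or extragradient step, and Adam itself is believed to fail even on bilinear problems. We prove that Adam's second-moment estimate damps the rotations that defeat gradient descent-ascent. First, on every smooth convex-concave problem satisfying a level-boundedness condition, simultaneous and alternating Adam with decaying schedules drive the gradient at the *last iterate* to zero almost surely. This holds for any initial learning rate, any momentum, any positive stabilizer and any batch size, provided the noise is bounded and has constant variance. Second, with constant hyperparameters and accurate gradients, the last iterate is $\epsilon$-stationary after $\widetilde O(\epsilon^{-4})$ rounds. Third, under an error bound, restarted Adam converges linearly on a class of non-convex non-concave problems that need not satisfy the Minty condition. In contrast, descent-ascent with prescribed step sizes, memoryless normalization and the optimistic stochastic gradient method with a fixed batch size all fail on $\min_u\max_v uv$. Our positive results rest on one Lyapunov function, which couples the gradient with its running second moment.

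## 1 Introduction

Adam (Kingma & Ba, 2015) is the standard optimizer for generative adversarial networks. In image classification a tuned SGD is often as good, but in GAN training the same substitution is usually damaging. Liu et al. (2020) asked for the reason. They analyzed Optimistic Stochastic Gradient (OSG) and Optimistic Adagrad (OAdagrad), and attributed the advantage of the latter to slow growth of the accumulated gradients. In that analysis optimism provides the convergence and adaptivity affects the speed. The algorithm used in practice, Alternating Adam, has no optimism, and they pointed out that it lacked a convergence proof. We therefore ask:

**Can adaptivity alone make gradient descent-ascent converge?**

We show that it can. We consider

$$\min_{u}\max_{v}F(u,v),\qquad x=(u,v)\in\mathbb R^d,\qquad T(x)=(\nabla_uF,-\nabla_vF),\tag{1}$$

and seek a point where $T$ is small. The obstacle specific to games is rotation: on $F=uv$ the gradient flow circles the solution forever. Along any such orbit the coordinates of $T$ rise and fall. Adam's denominator follows them with a delay, and we prove that this delay removes energy from the orbit. In minimization the objective itself decreases along the flow, so no such damping is needed. This gives a reason for adaptivity to matter more in games.

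**Related Work.** Daskalakis et al. (2018) introduced Optimistic Adam to suppress cycling. Liu et al. (2020) and Dou & Li (2021) analyzed optimistic and extragradient adaptive methods under the Minty condition. Both assume bounded iterates and bound an average over the iterates. Adaptive descent-ascent has also been analyzed for strongly concave inner problems (Li et al., 2023), where non-adaptive descent-ascent converges as well. Jelassi et al. (2022) showed that normalized steps avoid mode collapse in a synthetic GAN. Non-adaptive descent-ascent can be made to converge using negative step sizes (Shugart & Altschuler, 2025) or negative momentum (Gidel et al., 2019; Shugart et al., 2026).

The closest work is Feng et al. (2026). By linearizing at the equilibrium, they conclude that Adam diverges on bilinear games for all constant parameters. Using backward error analysis in the style of Cattaneo et al. (2024), they also argue informally, and confirm in GAN experiments, that smaller $\beta_1$ and larger $\beta_2$ lower the $\ell_1$ norm of the gradient. Theorem 3 below is a rigorous global counterpart of that observation. Table 1 summarizes the comparison.

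| Algorithm | Assumption | Guarantee |
|---|---|---|
| OSG, OAdagrad (Liu et al., 2020) | Minty | average over iterates |
| Extragradient AMSGrad (Dou & Li, 2021) | Minty | average over iterates |
| Adam (Feng et al., 2026) | bilinear, constant parameters | equilibrium is locally unstable |
| Adam (Theorem 2) | monotone, any batch size | last iterate, almost surely |
| Adam (Corollary 1) | monotone, accurate gradients | last iterate, $\widetilde O(\epsilon^{-4})$ |
| Restarted Adam (Corollary 2) | weakly monotone, error bound | last iterate, $O(\log(1/\epsilon))$ |

Table 1: Guarantees for min-max problems. Our full assumptions are in Section 2.

Our contributions are the following.

- We prove that simultaneous and alternating Adam converge in the last iterate on monotone games, even with batch size one (Theorem 2). To our knowledge this is the first global convergence theorem for unmodified Adam on a class of games where descent-ascent fails.
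- We give a non-asymptotic bound for constant hyperparameters, with no explicit dependence on the dimension (Theorem 3). It yields linear convergence on a class of non-convex non-concave problems. It also yields local convergence at every nondegenerate local saddle point, including that of the Dirac-GAN (Corollaries 2 and 3).
- We show that neither prescribed step sizes nor normalization without memory reproduces this effect (Theorem 1).

## 2 Preliminaries and Notations

**Notations.** Let $\mathcal X^*=\{x:T(x)=0\}$, and let $\operatorname{dist}(x)$ be the $\ell_\infty$ distance from $x$ to $\mathcal X^*$. We measure stationarity by the mean absolute gradient $r(x)=\|T(x)\|_1/d$, and put
$$\operatorname{rad}(R)=\sup\{\operatorname{dist}(x):r(x)\le R\}.$$
A query at $x$ returns $T(x)+\xi$.

**Assumption 1.** *There are $L>0$ and $\nu\ge0$ such that, for all $x,x'$:*

*(i) $\|T(x)-T(x')\|_\infty\le L\|x-x'\|_\infty$.*

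*(ii) $\langle T(x)-T(x'),x-x'\rangle\ge-\nu\|x-x'\|_2^2$.*

*(iii) $\mathcal X^*\neq\emptyset$, and $\operatorname{rad}(R)<\infty$ for every $R$.*

**Assumption 2.** *There are constants $\bar\sigma$ and $\sigma_1,\dots,\sigma_d\ge0$ such that, conditionally on the history before a query, $|\xi_i|\le\bar\sigma$, $\mathbb E\xi_i=0$ and $\mathbb E\xi_i^2=\sigma_i^2$.*

**Remark:**

(a) The case $\nu=0$ is monotonicity, which holds when $F$ is convex-concave. Condition (iii) holds for every affine $T$ with a zero, and hence for every solvable bilinear game. It also holds whenever $T$ has a zero and $\|T(x)\|\to\infty$ as $\|x\|\to\infty$. We do not assume that the iterates or the gradients are bounded. The proofs never use that $T$ comes from a function $F$.

(b) Assumption 2 covers exact gradients and bounded additive noise of any size. It is used only in Theorem 2. The mechanism needs some condition on the variance: if an oracle always returns $\pm G$, then Adam's denominator is constant and Adam is no longer adaptive.

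## 3 Descent-Ascent without a Second-Moment Estimate

We begin with three natural methods that fail. Let
$$F_\nu(u,v)=uv-\tfrac\nu2u^2+\tfrac\nu2v^2,\qquad u,v\in\mathbb R,\quad\nu\ge0.$$
Its only stationary point is $0$.

**Theorem 1.**

*(i) Run simultaneous or alternating gradient descent-ascent on $F_\nu$ with any nonnegative step sizes fixed in advance, which may differ between players and between steps. The initial points from which it converges to $0$ form a set of measure zero.*

*(ii) Let $\varphi$ be odd, nondecreasing, and positive on $(0,\infty)$, and let $\eta_k\ge0$. On $F_0$, the coordinatewise iteration $x_{k+1}=x_k-\eta_k\varphi(T(x_k))$ does not converge to $0$ from any $x_1\ne0$.*

*(iii) Run OSG on $F_0$ with prescribed steps $\eta_k\in(0,1/2]$ and independent noise uniform on $\{\pm1\}^2$:*
$$z_0=x_0,\quad y_k=T(z_k)+\xi_k,\quad z_k=x_{k-1}-\eta_ky_{k-1},\quad x_k=x_{k-1}-\eta_ky_k.$$
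*Then $x_k$ does not converge to $0$ in probability.*

**Remark:** Part (i) shows that a well-chosen diagonal preconditioner is not enough, even a time-varying one. Part (ii) covers sign descent, clipping, and simultaneous Adam with $\beta_1=\beta_2=0$. These elementary facts follow known ideas: the volume arguments of Cheung & Piliouras (2019) and Bailey et al. (2020), and the extragradient analogue of (iii) in Hsieh et al. (2020).

## 4 Adam

### 4.1 How the second moment damps rotations

The following calculation motivates the proofs. Write $g=T(x)$ and consider the continuous-time model
$$\dot x_i=-g_i/b_i,\qquad \tfrac{d}{dt}b_i^2=g_i^2-b_i^2 .$$
Define $W=\sum_i(g_i^2/b_i+b_i)$, which is at least $2\|g\|_1$. Differentiating gives

$$\dot W=-2\langle\dot x,\dot g\rangle-2\sum_i\dot b_i^2/b_i .\tag{2}$$

For monotone $T$ the first term is nonpositive, and for bilinear games it vanishes. The second term comes from adaptivity. It vanishes over a time interval only if every $|g_i|$ is constant there, so that $x$ moves along a straight line. A straight line cannot approach a solution forever. The trajectory must therefore turn, and each turn lowers $W$.

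Two ingredients here are classical. A monotone flow in a fixed metric does not increase the residual (Brézis, 1973), and $2|g|=\inf_{b>0}(g^2/b+b)$ is the variational formula behind Adagrad (Duchi et al., 2011). Our observation is that Adam's second-moment update is a descent step for the same function $W$. Earlier Lyapunov functions for Adam (Belotto da Silva & Gazeau, 2020; Barakat & Bianchi, 2021) are built on an objective being minimized. That state-dependent learning rates can break cycles was shown by Bowling & Veloso (2002), for a purpose-built rule in $2\times2$ games.

### 4.2 Adam for min-max optimization

---
**Algorithm 1** Simultaneous or Alternating Adam

**Input:** $x_1$; learning rates $\eta_k$; weights $\alpha_t\in(0,1]$ with $\alpha_1=1$; $\beta_1\in[0,1)$; $\delta>0$. Put $\gamma_t=(1-\beta_1)/(1-\beta_1^t)$.

**Round** $k=1,2,\dots$ leads from $x_k$ to $x_{k+1}$ in one of two ways.

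- *Simultaneous:* update all coordinates once (here $J=1$).
- *Alternating:* update $v$ a total of $J$ times, then update $u$ once.

**To update a block,** query the oracle at the current point. For a coordinate of the block that receives its $t$-th input $y_t$, set
$$m_t=(1-\gamma_t)m_{t-1}+\gamma_ty_t,\qquad a_t=(1-\alpha_t)a_{t-1}+\alpha_ty_t^2,$$
and subtract $\eta_km_t/(\sqrt{a_t}+\delta)$ from that coordinate.

---

With $\alpha_t=(1-\beta_2)/(1-\beta_2^t)$, this is exactly Adam with bias correction. Our first result uses decaying schedules. The weights $\alpha_t=t^{-0.8}$ that it allows are those of Shazeer & Stern (2018).

**Theorem 2.** *Suppose Assumption 1 holds with $\nu=0$ and Assumption 2 holds. Take any $x_1$, $\eta>0$, $\delta>0$, $\beta_1\in[0,1)$, $J\ge1$ and $\theta\in(3/4,1)$. Run Algorithm 1 with $\eta_k=\eta k^{-\theta}$ and $\alpha_t=t^{-\theta}$. Then, almost surely,*
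$$T(x_k)\to0 .$$
*If $\mathcal X^*=\{x^*\}$, then $x_k\to x^*$ almost surely.*

No parameter in Theorem 2 depends on the problem. The theorem applies to $F_0$ in all three settings of Theorem 1. Our second result gives a rate for constant hyperparameters.

**Theorem 3.** *There are constants $0<c_0\le1\le C_0$, depending only on $J$, with the following property. Suppose Assumption 1 holds. Run Algorithm 1 with $\eta_k=\eta$ and $\alpha_t=(1-\beta_2)/(1-\beta_2^t)$, and with arbitrary gradient errors satisfying $\|\xi\|_\infty\le\eta L$. Put $\tau_1=1/(1-\beta_1)$ and $\tau=1/(1-\beta_2)$. Let $D\ge\max\{\operatorname{rad}(C_0(r(x_1)+\delta)),\,\delta/L\}$, and suppose*

$$\tau\eta L\le c_0\delta,\qquad \frac{\tau_1}{\tau}\le\frac{c_0\delta^2}{L^2D^2},\qquad \nu\le\frac{c_0\tau\eta\delta}{D^2}.\tag{3}$$

*Then for every $k\ge1$,*

$$r(x_k)\le C_0\delta+C_0\,r(x_1)\exp\!\left(-\frac{c_0\tau\eta^2k}{D^2}\right).\tag{4}$$

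**Corollary 1.** *Let $\nu=0$, $0<\epsilon\le r(x_1)$ and $D=\operatorname{rad}(2C_0r(x_1))$. For every $\beta_1$ there are constant $\eta,\beta_2,\delta$ such that $r(x_k)\le\epsilon$ for all $k\ge N$, where*
$$N=O\!\left(\frac{1}{1-\beta_1}\Big(\frac{LD}{\epsilon}\Big)^4\log\frac{2r(x_1)}{\epsilon}\right).$$

For the next two results, *restarted Adam* runs in stages of equal length. After each stage it keeps the current point, resets the moment estimates and counters, and halves $\eta$ and $\delta$. The values of $\beta_1,\beta_2$ never change.

**Corollary 2.** *Suppose Assumption 1 holds and $r(x)\ge\mu\operatorname{dist}(x)$ for all $x$, where $0<\mu\le L$. Put $\kappa=L/\mu$. There is $c>0$, depending only on $J$, such that if*
$$\nu\le c\mu^2/L\qquad\text{and}\qquad 1-\beta_2\le c(1-\beta_1)/\kappa^2,$$
*then restarted Adam, with suitable initial $\eta,\delta$ and errors $\|\xi\|_\infty\le\eta L$, halves an upper bound on $r(x_k)$ every $O(\kappa^2/(1-\beta_2))$ rounds.*

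**Corollary 3.** *Let $F$ be any $C^2$ function. Let $x^*$ be a stationary point with nonsingular Hessian, $\nabla_u^2F(x^*)\succeq0$ and $\nabla_v^2F(x^*)\preceq0$. For every $\beta_1$ and every $\beta_2$ close enough to $1$, restarted Adam with exact gradients and suitable initial $\eta,\delta$ converges linearly to $x^*$ from every point of a neighborhood of $x^*$.*

**Remark:**

- For $\nu=0$ and small $\eta$, the best $\delta$ allowed by (3) gives a limiting residual $O\big(LD\sqrt{(1-\beta_2)/(1-\beta_1)}\big)$. The bound favors small $\beta_1$ and large $\beta_2$. This agrees with the common choice $\beta_1=0$ for GANs (Gulrajani et al., 2017).
- For any unbiased noise bounded by $\bar\sigma$, Hoeffding's inequality shows that minibatches of size $\widetilde O(\bar\sigma^2/(\eta L)^2)$ meet the error condition with high probability. For fixed $\kappa,\beta_1,\beta_2$, Corollary 2 then uses $\widetilde O(\epsilon^{-2})$ samples.
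- There is no conflict with the instability found by Feng et al. (2026). The damping is of higher order in $T$ and disappears under linearization. With constant parameters, (4) confines the eventual oscillation to residual $O(\delta)$. Exact convergence comes from decaying schedules.

**Comparison with Optimistic Methods.** With exact gradients on monotone problems, methods designed for games have better worst-case rates than Corollary 1. For example, anchored extragradient needs $O(\epsilon^{-1})$ steps in the Euclidean norm (Yoon & Ryu, 2021). Our results explain why the algorithm used in practice can work without such corrections. With a fixed batch size, Theorems 1(iii) and 2 show that Adam converges on a problem where OSG does not.

## 5 Examples

**Learning a mean.** Daskalakis et al. (2018) illustrate cycling with the Wasserstein GAN
$$F(u,v)=\mathbb E\langle v,\omega\rangle-\mathbb E\langle v,u+\omega'\rangle,$$
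where $\omega$ is a data point and $\omega'$ is centered latent noise. The operator is affine and monotone, and the sampling noise is additive. If $\omega$ and $\omega'$ are bounded, Theorem 2 shows that Alternating Adam with batch size one gives $u_k\to\mathbb E\omega$ almost surely.

**A repelling equilibrium.** For $F_\nu$ with $\nu>0$ we have $\langle T(x),x\rangle=-\nu\|x\|_2^2$. Thus $F_\nu$ is non-convex non-concave and violates the Minty condition. It has $L=1+\nu$ and $\mu=1/2$. For small $\nu$, restarted Adam converges linearly from every initial point by Corollary 2. Descent-ascent fails from almost every initial point by Theorem 1(i).

**Dirac-GAN.** Mescheder et al. (2018) use $F(u,v)=f(uv)+f(0)$, with $f$ smooth and $f'(0)\ne0$, to show that unregularized GAN training need not converge, even locally. The origin satisfies the hypotheses of Corollary 3. Restarted Adam therefore converges to it locally, with no regularizer.

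## 6 Conclusion

In games, the memory in Adam's denominator is itself a source of convergence. It dissipates rotation, and this suffices for last-iterate convergence on monotone problems and on some non-convex non-concave ones. Our analysis is unconstrained, and we do not claim that deep GANs satisfy its assumptions globally. Three questions remain open: the optimal exponent in Corollary 1, state-dependent variance at a fixed batch size, and the behavior of Adam under the Minty condition alone.

## A Proof of Theorem 1

**(i)** A step with sizes $P,Q\ge0$ for the two players is the linear map
$$\begin{pmatrix}1+\nu P&-P\\Q&1+\nu Q\end{pmatrix},$$
whose determinant is at least $1$. Alternating steps have $P=0$ or $Q=0$. Hence $\{x_1:\|x_k\|_2\le\epsilon\}$ has area at most $\pi\epsilon^2$ for every $k$. By Fatou's lemma, so does $\{x_1:x_k\to0\}$. Let $\epsilon\to0$.

**(ii)** Here $T$ is a rotation by a right angle. Put $g_k=T(x_k)$ and $\Phi(g)=\sum_i\int_0^{g_i}\varphi$. The function $\Phi$ is convex, vanishes only at $0$, and has subgradient $\varphi(g)$. Therefore
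$$\Phi(g_{k+1})\ge\Phi(g_k)-\eta_k\langle\varphi(g_k),T(\varphi(g_k))\rangle=\Phi(g_k).$$

**(iii)** Put $X_k=\mathbb E\|x_k\|_2^2$ and $Y_k=\mathbb E\|y_k\|_2^2=2+\mathbb E\|z_k\|_2^2$. Since $\mathbb E\langle y_k,x_{k-1}\rangle=-\eta_k\mathbb E\langle T(y_{k-1}),x_{k-1}\rangle$, we have
$$X_k\ge X_{k-1}+\eta_k^2\big(2-2\sqrt{X_{k-1}Y_{k-1}}\big),\qquad Y_k\le2+2X_{k-1}+Y_{k-1}/2.$$
If $X_k\to0$, then $Y_k$ is bounded, so eventually $X_k\ge X_{k-1}+\eta_k^2$. This is a contradiction.

Each coordinate of $x_k$ is an affine function of independent signs. By the Khintchine and Paley–Zygmund inequalities, convergence to $0$ in probability would force $X_k\to0$. ∎

## B The Energy Inequality

Coordinate $i$ is updated $J_i\in\{1,J\}$ times per round, so its $t$-th update occurs in round $k(t)=\lceil t/J_i\rceil$. We omit $i$ from quantities indexed by $t$. Put $p_t=\sqrt{a_t}+\delta$ and
$$\omega_{t,j}=\alpha_j\prod_{l=j+1}^t(1-\alpha_l),\qquad |y|_{(t)}=\Big(\sum_{j\le t}\omega_{t,j}y_j^2\Big)^{1/2}.$$
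The weights $\omega_{t,j}$ sum to one over $j\le t$, the map $|\cdot|_{(t)}$ is a seminorm, and $\sqrt{a_t}=|y|_{(t)}$.

Let $z_1,z_2,\dots$ be any points of $\mathbb R^d$, and put $g_k=T(z_k)$. Let $b_{k,i}$ be the seminorm $|\cdot|_{(J_ik)}$ of the sequence $(g_{k(j),i})_j$. Then

$$b_{k+1,i}^2=(1-\bar\alpha_{k,i})b_{k,i}^2+\bar\alpha_{k,i}\,g_{k+1,i}^2,\qquad 1-\bar\alpha_{k,i}=\prod_{t:\,k(t)=k+1}(1-\alpha_t).\tag{5}$$

Given $\sigma_i\ge0$, define
$$\phi_i(b)=\sqrt{b^2+\sigma_i^2}+\delta,\qquad w_i(g,b)=\frac{g^2}{\phi_i(b)}+\int_0^b\frac{q^2\phi_i'(q)}{\phi_i(q)^2}\,dq,\qquad W_k=\sum_iJ_iw_i(g_{k,i},b_{k,i}).$$
Finally, put $\Delta_k=g_{k+1}-g_k$, and define $e_k$ by

$$z_{k+1,i}=z_{k,i}-\eta_kJ_i\Big(\frac{g_{k,i}}{\phi_i(b_{k,i})}+e_{k,i}\Big).\tag{6}$$

**Lemma 1.** *Under Assumption 1(ii), $W_{k+1}\le W_k-\sum_iQ_{k,i}+E_k$, where*
$$Q_{k,i}=\frac{1-\bar\alpha_{k,i}}{\bar\alpha_{k,i}}\,\big|b_{k+1,i}^2-b_{k,i}^2\big|\,\Big|\frac1{\phi_i(b_{k+1,i})}-\frac1{\phi_i(b_{k,i})}\Big|,$$
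$$E_k=\frac{2\nu}{\eta_k}\|z_{k+1}-z_k\|_2^2+J\sum_i\Big(2|e_{k,i}\Delta_{k,i}|+\frac{\Delta_{k,i}^2}{\delta}\Big).$$

*Proof.* First replace $g_k$ by $g_{k+1}$, keeping $b_k$ fixed. By (6), the energy changes by
$$\sum_iJ_i\frac{2g_{k,i}\Delta_{k,i}+\Delta_{k,i}^2}{\phi_i(b_{k,i})}=-\frac2{\eta_k}\langle z_{k+1}-z_k,\Delta_k\rangle+\sum_iJ_i\Big(\frac{\Delta_{k,i}^2}{\phi_i(b_{k,i})}-2e_{k,i}\Delta_{k,i}\Big)\le E_k.$$

Next replace $b=b_{k,i}$ by $b'=b_{k+1,i}$, keeping $g=g_{k+1,i}$ fixed. Then
$$w_i(g,b)-w_i(g,b')=\int_{b'}^b(q^2-g^2)\frac{\phi_i'(q)}{\phi_i(q)^2}\,dq.$$
By (5), $b'$ lies between $b$ and $|g|$. So on the interval of integration, $q^2-g^2$ has the sign of $b-b'$, and its modulus is at least
$$|b'^2-g^2|=\frac{1-\bar\alpha_{k,i}}{\bar\alpha_{k,i}}\,|b'^2-b^2|.$$
The integral is therefore at least $Q_{k,i}$. Multiply by $J_i\ge1$ and sum over $i$. ∎

## C Proof of Theorem 2

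Fix $\rho\in(1-\theta,\theta-1/2)$. This interval is nonempty, and $\rho<\theta/2$. Constants in $O(\cdot)$ may depend on the problem, the parameters and the sample path.

For a given coordinate write $y_t=f_t+\xi_t$, where $f_t$ is the exact value of $T_i$ at the query point. Split $m_t=\tilde f_t+\tilde\xi_t$ into the momentum averages of $f$ and of $\xi$.

### C.1 Lemmas

**Lemma 2.** *The ratios $m_t/p_t$ are bounded. Moreover,*
$$\tilde f_t=f_t+O(t^{-\theta}),\qquad |y_t|=O(p_t),\qquad p_{t-1}/p_t=1+O(t^{-\theta/2}).$$

*Proof.* Let $M_k$ be the largest $|m_t|/p_t$ over all coordinates and all updates in rounds $1,\dots,k$. For $j\le t$ and $k=k(t)$,
$$|f_j-f_t|\le LJM_k\sum_{l=k(j)}^k\eta_l .$$
The momentum weight of input $j$ is at most $\beta_1^{t-j}$. Hence $|\tilde f_t-f_t|=O(t^{-\theta})M_k$.

Suppose $M_k\to\infty$. Then there are arbitrarily late updates with $|m_t|/p_t=M_k$, and for these $|m_t|\ge\delta M_k$. Choose $\vartheta>0$ so small that, for large $t$ and all $j\in(t-\vartheta t^\theta,t]$,
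$$LJ\sum_{l=k(j)}^k\eta_l\le\delta/4.$$
For such $j$ and a sufficiently late such update,
$$|y_j-m_t|\le2\bar\sigma+(\delta/4+o(1))M_k\le|m_t|/2.$$
These indices have total weight $\sum_j\omega_{t,j}\ge1-e^{-\vartheta}$. Thus $a_t\ge(1-e^{-\vartheta})m_t^2/4$, which gives $M_k\le2(1-e^{-\vartheta})^{-1/2}$. This is a contradiction.

So $M_k$ is bounded. The estimate for $\tilde f_t$ follows, and $|y_t|\le|m_t|+O(1)=O(p_t)$. Finally,
$$|p_t-p_{t-1}|\le\sqrt{|a_t-a_{t-1}|}\le\sqrt{\alpha_t}\max\{|y_t|,\sqrt{a_{t-1}}\}=O(t^{-\theta/2}p_t).\qquad∎$$

**Lemma 3.** *Almost surely, $p_t=\phi_i(|f|_{(t)})\,(1+O(t^{-\rho}))$.*

*Proof.* If $\sigma_i=0$, then $\xi_t=0$ and the claim is immediate. Suppose $\sigma_i>0$. Put $A_t=|f|_{(t)}^2$ and
$$N_t=a_t-A_t-\sigma_i^2=\sum_j\omega_{t,j}\chi_j,\qquad \chi_j=2f_j\xi_j+\xi_j^2-\sigma_i^2.$$
The $\chi_j$ are martingale differences, bounded by a deterministic constant times the predictable quantity $1+|f_j|$.

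We have $\omega_{t,j}/\omega_{t,j+1}=((j+1)^\theta-1)/j^\theta\le1$, so $\omega_{t,j}\le\alpha_t$. Consequently $\alpha_t^{-1}\sum_j\omega_{t,j}^2(1+f_j^2)\le1+A_t$. Applying Hoeffding's lemma conditionally, term by term, gives a deterministic $C$ with
$$\mathbb E\exp\big(\pm\alpha_t^{-1/2}N_t-C(1+A_t)\big)\le1.$$
By Markov's inequality and Borel–Cantelli, eventually
$$|N_t|\le t^{-\theta/2}\big(C(1+A_t)+2\log t\big)=O(t^{-\rho})(A_t+\sigma_i^2).$$
The claim follows from $|\sqrt{a_t}-\sqrt{A_t+\sigma_i^2}|\le|N_t|/\sqrt{A_t+\sigma_i^2}$. ∎

**Lemma 4.** *Almost surely there are points $z_k=x_k+O(k^{-\rho})$ for which (6) holds with $e_k=O(k^{-\rho})$ and $g_{k,i}/\phi_i(b_{k,i})=O(1)$.*

*Proof.* We absorb the noise into a shift of the iterates. Put $\zeta_t=\eta_{k(t)}/p_t$ and $\hat\zeta_t=\eta_{k(t)}/p_{t-1}$. The latter is predictable. By Lemma 2, both $\hat\zeta_t$ and $\zeta_{t-1}$ equal $\zeta_t+O(t^{-3\theta/2})$.

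Since $2\rho-2\theta<-1$, the martingale $\sum_tt^\rho\hat\zeta_t\xi_t$ is bounded in $L^2$ and converges almost surely. With $\bar\beta=\beta_1/(1-\beta_1)$, summation by parts gives
$$\psi_t:=\sum_{j>t}\hat\zeta_j\xi_j+\bar\beta\zeta_t\tilde\xi_t=O(t^{-\rho}).$$
The momentum recursion gives $\xi_t=\tilde\xi_t+(\gamma_t^{-1}-1)(\tilde\xi_t-\tilde\xi_{t-1})$, and $\gamma_t^{-1}-1=\bar\beta+O(\beta_1^t)$. Therefore
$$\psi_{t-1}-\psi_t=\zeta_t\tilde\xi_t+O(t^{-3\theta/2}).$$

Set $z_1=x_1$ and $z_{k,i}=x_{k,i}-\psi_{J_i(k-1)}$ for $k\ge2$. The iterate moves by $O(\eta_k)$ within round $k$, so $f_t=g_{k(t),i}+O(t^{-\rho})$. Using also the estimate for $\tilde f_t$,

$$z_{k+1,i}-z_{k,i}=-\sum_{t:\,k(t)=k}\zeta_t\tilde f_t+O(k^{-3\theta/2})=-\eta_k\sum_{t:\,k(t)=k}\Big(\frac{g_{k,i}}{p_t}+O(k^{-\rho})\Big).\tag{7}$$

It remains to replace $p_t$. The indices $j\le t/2$ have total weight at most $\exp(-t^{1-\theta}/2)$. The triangle inequality for $|\cdot|_{(t)}$ then gives $|f|_{(J_ik)}=b_{k,i}+O(k^{-\rho})$. The function $\phi_i$ is $1$-Lipschitz and at least $\delta$. So Lemmas 2 and 3 give
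$$p_t=\phi_i(b_{k,i})(1+O(k^{-\rho}))\qquad\text{whenever }k(t)=k.$$
Also $|g_{k,i}|\le|y_t|+O(1)=O(p_t)$. Substituting in (7) proves the lemma. ∎

### C.2 Main Proof of Theorem 2

**Finite dissipation.** Apply Lemma 1 to the points of Lemma 4. We have $\Delta_k=O(\eta_k)$ and $\nu=0$, so $E_k=O(k^{-\theta-\rho})$, which is summable. Since $W_k\ge0$, the sequence $W_k$ is bounded and $\sum_{k,i}Q_{k,i}<\infty$.

The integrand in $w_i$ tends to $1$ at infinity. Hence $b_k$ is bounded, and then so is $g_k$. By Assumption 1(iii), $\operatorname{dist}(z_k)\le D$ for some finite $D$ and all $k$.

On bounded sets, $|1/\phi_i(b')-1/\phi_i(b)|$ is at least a positive constant times $|b'^2-b^2|$. Also $\bar\alpha_{k,i}\asymp\eta_k$. Writing $\ell_{k,i}=g_{k+1,i}^2-b_{k,i}^2$ and using (5), we obtain
$$\sum_k\eta_k\ell_{k,i}^2<\infty.$$
The sequence $\ell_{k,i}$ changes by $O(\eta_k)$ per round, and $\sum_k\eta_k=\infty$. Each time $|\ell_{k,i}|$ exceeds a given $\epsilon>0$, the rounds that follow therefore add a fixed positive amount to the sum. It follows that $\ell_{k,i}\to0$, and so $b_{k+1,i}^2-b_{k,i}^2=o(\eta_k)$.

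**Limit points.** Suppose $g_{k_n}\to g^*$ along a subsequence. Fix $S>0$, and let $k_n'$ be the first index with $\sum_{k=k_n}^{k_n'-1}\eta_k\ge S$.

On $[k_n,k_n']$ each $b_{k,i}^2$ varies by $o(1)$. Since $\ell_{k,i}\to0$, both $b_{k,i}$ and $|g_{k,i}|$ tend to $|g_i^*|$ uniformly on this interval. Because $\Delta_k\to0$, a coordinate with $g_i^*\ne0$ cannot change sign there for large $n$. Thus $g_k\to g^*$ uniformly on $[k_n,k_n']$, and (6) gives
$$z_{k_n',i}-z_{k_n,i}\to-SJ_ig_i^*/\phi_i(|g_i^*|).$$
Let $x_n^*$ be a solution nearest to $z_{k_n}$. By monotonicity,
$$0\le\langle g_{k_n'},z_{k_n'}-x_n^*\rangle\le D\|g^*\|_1-S\sum_i\frac{J_i(g_i^*)^2}{\phi_i(|g_i^*|)}+o(1).$$
Since $S$ is arbitrary, $g^*=0$. Hence $g_k\to0$, and therefore $T(x_k)\to0$.

If $\mathcal X^*=\{x^*\}$, then $x_k$ is bounded and each of its limit points is a zero of $T$. So $x_k\to x^*$. ∎

## D Proof of Theorem 3

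We use Appendix B with $z_k=x_k$ and $\sigma_i=0$, so that $\phi_i(b)=b+\delta$. The constants $C,C_1,c_1$ are positive and depend only on $J$. They do not depend on $c_0$, which is chosen last.

Put $\lambda=3J\eta L$. For $c_0\le1/(12J)$, conditions (3) and $\delta\le LD$ give

$$4\tau\lambda\le\delta,\qquad\tau\ge\max\{\tau_1,2J\},\qquad\tau\eta\le c_0D,\qquad\nu D\le\delta.\tag{8}$$

### D.1 Lemmas

**Lemma 5.** *Write $x_{k+1,i}=x_{k,i}-\eta J_is_{k,i}$. For all $k$ and $i$,*
$$|s_{k,i}|\le1,\qquad|\Delta_{k,i}|\le\lambda,\qquad\big|b_{k,i}-|g_{k,i}|\big|\le\delta,$$
$$|e_{k,i}|\le C\tau_1\lambda/\delta,\qquad g_{k,i}s_{k,i}\ge|g_{k,i}|-5\delta.$$

*Proof.* We first prove $|m_t|\le p_t$ by induction over the updates. If this holds for all earlier updates, the point moves by at most $J\eta$ in $\ell_\infty$ between consecutive queries of a coordinate. Consecutive inputs then differ by at most $J\eta L+2\eta L\le\lambda$.

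Under weights proportional to $\beta^{t-j}$, the lag $t-j$ is a truncated geometric variable, with root mean square at most $2/(1-\beta)$. Hence

$$|m_t-y_t|\le2\tau_1\lambda,\qquad\big|\sqrt{a_t}-|y_t|\big|\le2\tau\lambda.\tag{9}$$

By (8), $|m_t|\le\sqrt{a_t}+\delta$, which closes the induction.

The number $s_{k,i}$ is the average of $m_t/p_t$ over round $k$. So $|s_{k,i}|\le1$ and $|\Delta_{k,i}|\le\lambda$. Also $|y_t-g_{k(t),i}|\le\lambda$ for all $t$. The triangle inequality for $|\cdot|_{(t)}$ gives $|\sqrt{a_{J_ik}}-b_{k,i}|\le\lambda$. With (9), this yields $|b_{k,i}-|g_{k,i}||\le(2\tau+2)\lambda\le\delta$.

Next we show $|p_{t+1}-p_t|\le\lambda$. Let $I_t$ be a random index with law $\omega_{t,\cdot}$. Conditioning $I_{t+1}$ on being at most $t$ gives the law of $I_t$. Conditioning it on being at least $2$ gives the law of $I_t+1$. So $I_{t+1}$ lies stochastically between $I_t$ and $I_t+1$, and the quantile coupling has $I_{t+1}-I_t\in\{0,1\}$. Since $a_t=\mathbb E\,y_{I_t}^2$, with the expectation over $I_t$ only, Minkowski's inequality proves the claim.

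For every update $t$ of round $k$ we now have
$$|m_t-g_{k,i}|\le3\tau_1\lambda\le\delta,\qquad|p_t-(b_{k,i}+\delta)|\le J\lambda,\qquad p_t\le|g_{k,i}|+2\delta.$$
Together with $|m_t|\le p_t$, the first two bounds give
$$\Big|\frac{m_t}{p_t}-\frac{g_{k,i}}{b_{k,i}+\delta}\Big|\le\frac{(3\tau_1+J)\lambda}{\delta}.$$
The first and third give
$$g_{k,i}\frac{m_t}{p_t}\ge\frac{m_t^2}{p_t}-\delta\ge2|m_t|-p_t-\delta\ge|g_{k,i}|-5\delta.$$
Averaging over the round finishes the proof. ∎

The integral in $w_i(g,b)$ lies between $(b-\delta)/4$ and $b$. Lemma 5 therefore gives

$$\|g_k\|_1\le4W_k+2d\delta,\qquad W_k\le J(2\|g_k\|_1+d\delta).\tag{10}$$

Let $n=\lceil2D/\eta\rceil$. By (8), $\tau\le n\le3D/\eta$. Lemma 5 and (3) give

$$E_k\le Cd\Big(\nu\eta+\frac{\tau_1\eta^2L^2}{\delta}\Big)\le Cc_0\,d\delta\,\frac{\tau}{n^2}.\tag{11}$$

The next lemma makes the statement "the trajectory must turn" quantitative.

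**Lemma 6.** *There are $C_1\ge1$ and $c_1\le1$ such that, if $k\ge n$, $\operatorname{dist}(x_k)\le D$ and $W_{k+n}\ge2C_1d\delta$, then*
$$\sum_{j=k}^{k+n-1}\sum_iQ_{j,i}\ge2c_1\frac\tau nW_{k+n}.$$

*Proof.* Define
$$h_{j,i}=\operatorname{sgn}(g_{j,i})\,(b_{j,i}-2\delta)_+,\qquad V=\sum_{j=k}^{k+n-1}\|h_{j+1}-h_j\|_1.$$
By Lemma 5, $|h_{j,i}-g_{j,i}|\le3\delta$. Thus

$$\|g_j-g_{k+n}\|_1\le V+6d\delta\qquad(k\le j\le k+n).\tag{12}$$

*Step 1: a large gradient forces large variation.* Put $R=\|g_{k+n}\|_1$, and let $x^*$ be a solution nearest to $x_k$. Lemma 5 and (12) give, for $k\le j<k+n$,
$$\sum_iJ_ig_{k+n,i}s_{j,i}\ge R-J\big(5d\delta+2\|g_j-g_{k+n}\|_1\big)\ge R-C(V+d\delta).$$
Also $\|x_{k+n}-x^*\|_\infty\le D+Jn\eta\le4JD$. By Assumption 1(ii),
$$-16J^2\nu dD^2\le\langle g_{k+n},x_{k+n}-x^*\rangle\le DR-n\eta\big(R-C(V+d\delta)\big).$$
Since $n\eta\ge2D$ and $\nu D\le\delta$, we obtain $R\le C(V+d\delta)$. By (10),
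$$W_{k+n}\le C_1(V+d\delta)$$
for some $C_1\ge1$. The hypothesis now gives $V\ge d\delta$ and $V\ge W_{k+n}/(2C_1)$.

*Step 2: large variation forces dissipation.* Put $\beta=\beta_2^{J_i}$. For $j\ge k\ge\tau$ we have $\beta^j\le1/e$, $\beta\ge1/2$ and $1-\beta\le J/\tau$. Hence
$$\frac{1-\bar\alpha_{j,i}}{\bar\alpha_{j,i}}=\frac{\beta(1-\beta^j)}{1-\beta}\ge\frac\tau{4J}.$$
Let $B_{j,i}=\max\{b_{j,i},b_{j+1,i}\}$. If $B_{j,i}\le2\delta$, then $h_{j,i}=h_{j+1,i}=0$.

Otherwise, one of $|g_{j,i}|$ and $|g_{j+1,i}|$ exceeds $\delta>\lambda$, so $g_{j,i}$ and $g_{j+1,i}$ have the same sign. Then $|h_{j+1,i}-h_{j,i}|\le|b_{j+1,i}-b_{j,i}|$, and
$$Q_{j,i}\ge\frac\tau{4J}\cdot\frac{B_{j,i}(b_{j+1,i}-b_{j,i})^2}{(3B_{j,i}/2)^2}.$$
In both cases
$$(h_{j+1,i}-h_{j,i})^2\le9JB_{j,i}Q_{j,i}/\tau.$$
By Lemma 5, (12) and Step 1, $\sum_iB_{j,i}\le C(V+d\delta)\le2CV$. Cauchy–Schwarz gives
$$V^2\le\frac{9J}{\tau}\Big(\sum_{j,i}B_{j,i}\Big)\Big(\sum_{j,i}Q_{j,i}\Big)\le\frac{CnV}\tau\sum_{j,i}Q_{j,i}.$$
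The lemma follows from $V\ge W_{k+n}/(2C_1)$. ∎

### D.2 Main Proof of Theorem 3

Choose $c_0$ so small that (11) gives $nE_k\le c_1d\delta\,\tau/n$ for all $k$. Since $\tau\le n$, Lemma 1 gives

$$W_{k+j}\le W_k+d\delta\qquad(k\ge1,\ 0\le j\le n).\tag{13}$$

If $k\ge n$ and $\operatorname{dist}(x_k)\le D$, then Lemmas 1 and 6 give

$$W_{k+n}\le\max\Big\{2C_1d\delta,\ \frac{W_k}{1+c_1\tau/n}\Big\}.\tag{14}$$

Indeed, if $W_{k+n}\ge2C_1d\delta$, the errors in the window total at most $c_1(\tau/n)W_{k+n}$, which is half the lower bound in Lemma 6.

Put $\overline W=\max\{2C_1d\delta,W_1+d\delta\}$. By (10), we can choose $C_0$ so that $W_k\le\overline W$ implies $r(x_k)\le C_0(r(x_1)+\delta)$, and hence $\operatorname{dist}(x_k)\le D$. By (13), $W_n\le W_1+d\delta$. Induction with (14) shows, for all $l\ge1$,
$$W_{ln}\le\max\big\{2C_1d\delta,\ (1+c_1\tau/n)^{-(l-1)}(W_1+d\delta)\big\}\le\overline W.$$
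Using (13) between multiples of $n$, we get for every $k\ge1$
$$W_k\le Cd\delta+CW_1\exp\big(-c_1\tau k/(2n^2)\big).$$
Now apply (10) and $n\le3D/\eta$. After enlarging $C_0$ and decreasing $c_0$ if necessary, this is (4). ∎

## E Proofs of the Corollaries

**Corollary 1.** Take
$$\delta=\frac{\epsilon}{2C_0},\qquad\tau=\frac{\tau_1L^2D^2}{c_0\delta^2},\qquad\eta=\frac{c_0\delta}{\tau L}.$$
We have $D\ge\operatorname{dist}(x_1)\ge r(x_1)/L\ge\delta/L$ and $r(x_1)+\delta\le2r(x_1)$. So Theorem 3 applies. The exponent in (4) is $-c_0^4\delta^4k/(\tau_1L^4D^4)$, which gives the stated $N$. ∎

**Corollary 2.** Start with $\delta=r(x_1)/(4C_0)$, and use $\eta=c_0\delta/(\tau L)$ in every stage. Suppose a stage starts at a point with $r\le4C_0\delta$. Since $\operatorname{rad}(R)\le R/\mu$, we may take $D=5C_0^2\delta/\mu$. Conditions (3) then hold with $c=c_0^2/(25C_0^4)$.

By (4), $r\le5C_0^2\delta$ throughout the stage, and $r\le2C_0\delta$ after $O(\tau\kappa^2)$ rounds. This is the starting condition for the next stage, which uses $\delta/2$. ∎

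**Corollary 3.** The matrix $A=\nabla T(x^*)$ is invertible and satisfies $A+A^\top\succeq0$. Let $\chi$ be a smooth cutoff equal to $1$ on the unit ball and $0$ outside the ball of radius $2$. For $\varrho>0$ put
$$\widetilde T(x)=A(x-x^*)+\chi\Big(\frac{x-x^*}\varrho\Big)\big(T(x)-A(x-x^*)\big).$$
Since $T$ is $C^1$, the Lipschitz constant of the second term tends to $0$ as $\varrho\to0$. For small $\varrho$, the operator $\widetilde T$ therefore has the unique zero $x^*$ and satisfies the hypotheses of Corollary 2. Here $L$ and $\mu$ depend only on $A$, and $\nu$ is as small as required.

Run restarted Adam on $\widetilde T$. By the previous proof, the error bound and Lemma 5, every query lies within $O(\|x_1-x^*\|)$ of $x^*$. If $x_1$ is close enough to $x^*$, all queries lie in the ball where $\widetilde T=T$. The runs on $T$ and on $\widetilde T$ then coincide. ∎
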